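\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\wangle}[1]{\lfloor #1\rceil}
\newcommand{\wx}{\wangle{x}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypothesis}[thm]{Hypothesis}

\title[Run and tumble equations via truncation]{Sub-exponential tails in run and tumble equations via a truncation of the velocities}
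\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bouin, Evans and Ziviani proved that the biased run and tumble equation with unbounded velocities has a unique steady state, that its tails are stretched exponential, and that solutions converge to it in $\sfL^1$ at stretched exponential or polynomial rates. We give a short, self-contained proof. When speeds are truncated at $U$, relaxation is exponential with a rate of order $1/U$, and every rate in the theorem follows by taking for $U$ a power of the time. Neither the subgeometric Harris theorem nor $\sfL^\infty$ estimates on the semigroup are needed. We also show that the value of one constant in the original statement has to be corrected.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{run and tumble} equation describes bacteria which move along straight lines and pick a new velocity at random times. It originates in the works of Stroock \cite{S74}, Alt \cite{A80}, and Othmer, Dunbar and Alt \cite{ODA88}. We consider it for $(x,v)\in\R^d\times\R^d$, in the form
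\begin{equation}\label{eq:main}
\partial_t f=\cL f:=-v\cdot\nabla_x f+\M(v)\int_{\R^d}\Lambda(x,v')f(t,x,v')\dd v'-\Lambda(x,v)f .
\end{equation}
The probability density $\M$ of the new velocity and the \emph{tumbling rate} $\Lambda$ are
\[
\M(v)=c_\gamma\, e^{-|v|^\gamma/\gamma},\qquad \Lambda(x,v)=1+\chi\,\psi\Big(\frac{x\cdot v}{\wx}\Big),\qquad \wx=\sqrt{1+|x|^2},
\]
where $\gamma>0$. Outward runs tend to be shorter than inward ones, which confines the population, but occasional fast runs carry bacteria far from the origin. Bouin, Evans and Ziviani \cite{BEZ} showed that the outcome is a stretched exponential behaviour, in space and in time, with exponent
\[
\alpha:=\frac{\gamma}{1+\gamma}.
\]
We give a simpler proof of their theorem, based on three observations.

\textbf{Truncating the velocities.} If speeds above $U$ are forbidden, solutions relax like $e^{-ct/U}$. Forbidding them changes the solution at time $t$ by roughly $te^{-U^\gamma/\gamma}$. The two errors balance at $U=t^{1-\alpha}$, which explains the exponent $\alpha$. The resulting estimate contains no weight, and all the weighted estimates follow from it by Markov's inequality.

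\textbf{Evaluating the weight at the next tumble.} Given a function $\phi(x)$, let $W(x,v)$ be the mean value of $\phi$ at the end of the current run. The dual operator acts on $W$ through an exact identity, so that a single Taylor expansion of $\phi$ gives the Lyapunov condition. There are no corrector terms to find, and $\psi$ is never differentiated.

\textbf{Bounding the density without $\sfL^\infty$ theory.} The density of the steady state satisfies a convolution inequality. Iterating this inequality in $\sfL^1$ turns an integral bound on the tails into a pointwise one, and boundedness does not have to be known beforehand.

\subsection{Summary of previous contributions}

For bounded velocities, exponential convergence was proved by Calvez, Raoul and Schmeiser \cite{CRS15} in dimension one and by Mischler and Weng \cite{MW17} in any dimension. Evans and Yolda\c{s} \cite{EY23} treated more general rates with the Harris theorem. In \cite{EY24} they obtained the rate $t^{-1}$ for Maxwellian velocities.

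The closest work is \cite{BEZ}, which contains the only earlier proof of the full result that we know of. That proof builds two families of Lyapunov functions and applies a subgeometric Harris theorem \cite{DFG09,CM23} to each. It then bounds the semigroup in weighted $\sfL^\infty$ spaces through two nested operator splittings, and estimates the density with Laplace asymptotics. We keep two of its ingredients and reprove them below. The first is the minorisation by two tumbles, see \cite[Lemma 3.2]{BEZ} and \cite{EY23,EY24}. The second is the representation formula, with the convolution inequalities that it implies \cite[Section 5]{BEZ}.

Our other tools also have precedents. Removing large jumps before using an exponential moment is classical for sums of heavy-tailed random variables \cite{N79}, and truncated velocity distributions appear in the study of accelerating fronts \cite{BCN15}. Relating a piecewise deterministic process to its chain of jumps is a standard idea, see \cite{CD08}. Lemma \ref{lem:gap} is a continuous-time variant of the argument of Hairer and Mattingly \cite{HM11}, and the form of inequality \eqref{eq:doeblin} is taken from Ca\~nizo and Mischler \cite[Section 3]{CM23}.

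\subsection{Assumptions and main results}

We write $\norm{f}$ for the norm of $\sfL^1=\sfL^1(\R^d\times\R^d)$, and set $\norm{f}_{\sfL^1(m)}=\norm{mf}$ and $\rho_f=\int f\dd v$. The mass of $f$ is $\iint f$, and $f$ is \emph{normalised} if its mass is one. Inequalities between $\sfL^1$ functions hold almost everywhere. Constants denoted by $C$ or implied by $\lesssim$ may depend on $d,\gamma,\Lambda$ and on the parameters of the weight $m$. They never depend on the time, the data or the truncation level $U$.

\begin{hypothesis}\label{hyp}
We have $\chi\in(0,1)$, and $\psi\colon\R\to[-1,1]$ is odd and nondecreasing with $\psi(+\infty)=1$.
\end{hypothesis}

This is \cite[Hypothesis 1.1]{BEZ} without the Lipschitz condition on $z\psi(z)$. Put $\kappa=(1-\chi)/2$, so that $2\kappa\le\Lambda\le2$. Write $\cL=\cA+\cB$ with $\cB f=-v\cdot\nabla_xf-\Lambda f$. For $f\ge0$ we have
\begin{equation}\label{eq:AB}
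2\kappa\,\M\rho_f\le\cA f\le2\M\rho_f,\qquad
e^{-2t}f(x-tv,v)\le S_\cB(t)f\le e^{-2\kappa t}f(x-tv,v),
\end{equation}
where $S_\cB$ is the semigroup of $\cB$. Since $\cA$ is bounded, $\cL$ generates a strongly continuous semigroup $S$ on $\sfL^1$, and
\begin{equation}\label{eq:duhamel}
S(t)=S_\cB(t)+\int_0^tS_\cB(s)\,\cA\,S(t-s)\dd s .
\end{equation}
It preserves positivity and mass, and is therefore a contraction.

\begin{thm}\label{thm:main}
Let $d\geq1$ and $\gamma>0$, and assume Hypothesis \ref{hyp}.
\begin{enumerate}[label=(\roman*)]
\item Equation \eqref{eq:main} has a unique normalised stationary state $G\in\sfL^1$. It is nonnegative and invariant by rotations, and there are $\underline\nu>\overline\nu>0$ such that
\[
e^{-\underline\nu\wx^{\alpha}}\lesssim\rho_G(x)\lesssim e^{-\overline\nu\wx^{\alpha}} .
\]
\item Let $m=e^{\nu\wx^a}+e^{b|v|^\gamma}$ with $a\in(0,\alpha]$ and $\nu,b>0$. Every normalised $f_0\in\sfL^1(m)$ satisfies
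\begin{equation}\label{eq:exp}
\norm{S(t)f_0-G}\lesssim e^{-\lambda t^a}\norm{f_0-G}_{\sfL^1(m)},\qquad t\ge0,
\end{equation}
with $\lambda=\lambda_0\min\{1,\nu,b\}$, where $\lambda_0>0$ depends only on $d,\gamma,\Lambda$.
\item Let $m=\wx^k+\wangle{v}^{2k}$ with $k>0$. Every normalised $f_0\in\sfL^1(m)$ satisfies
\begin{equation}\label{eq:poly}
\norm{S(t)f_0-G}\lesssim\wangle{t}^{-k}\norm{f_0-G}_{\sfL^1(m)},\qquad t\ge0 .
\end{equation}
\end{enumerate}
Moreover $G\in\sfL^1(m)$ for all the weights in (iii), and for those in (ii) with $\nu<\overline\nu$ and $b<1/\gamma$.
\end{thm}

This is \cite[Theorem 1.2]{BEZ}, with wider ranges of parameters (there $k>1$) and one correction. In that statement \eqref{eq:exp} is asserted with $\lambda=a^{-a}$ for all $\nu\in(0,\overline\nu)$. We do not prove this value, because it is false for small $\nu$.

\begin{prop}\label{prop:sharp}
There is $A=A(d,\gamma,\chi)$ with the following property. If $\nu<\overline\nu$, $b<1/\gamma$ and \eqref{eq:exp} holds for some $\lambda$ and all normalised $f_0\in\sfL^1(m)$, then $\lambda\le A\nu$.
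\end{prop}

Since $a^{-a}>1$, the original value fails whenever $\nu<\min\{\overline\nu,1/A\}$. The value in Theorem \ref{thm:main} has the optimal order as $\nu\to0$. The paper \cite{BEZ} also contains $\sfL^2$ estimates, conditional on a conjectured asymptotic behaviour of $G$, which we do not discuss.

\subsection{Organisation of the paper}

Section \ref{sec:lyap} constructs a Lyapunov function for the truncated equation. In Section \ref{sec:conv} we deduce the decay rates and the existence and uniqueness of $G$. Section \ref{sec:tails} gives the bounds on $\rho_G$ and completes the proof of Theorem \ref{thm:main}. Proposition \ref{prop:sharp} is proved in Appendix \ref{app}.

\section{A Lyapunov function for truncated velocities}\label{sec:lyap}

In this section we introduce the truncated equation and show that it is confining, with constants independent of the truncation. For $U\ge1$ let
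\[
\M_U=\frac{\M\,\mathbf 1_{|v|\le U}}{\int_{|v|\le U}\M},\qquad \Omega_U=\{(x,v):|v|\le U\},\qquad \theta=\frac{\kappa}{U}.
\]
Note that $\M_U\lesssim\M$. Define $\cA_U$, $\cL_U$ and $S_U$ by replacing $\M$ with $\M_U$. Formulas \eqref{eq:AB} and \eqref{eq:duhamel} hold for them with $\M_U$ in place of $\M$, and the dual operator is
\[
\cL_U^*V=v\cdot\nabla_xV+\Lambda\Big(\int V(x,v')\M_U(v')\dd v'-V\Big).
\]
The operator $\cL-\cL_U$ has norm at most $2\int|\M-\M_U|=4\int_{|v|>U}\M$ on $\sfL^1$. As both semigroups are contractions, Duhamel's formula gives
\begin{equation}\label{eq:compare}
\norm{S(t)f-S_U(t)f}\lesssim t\,e^{-U^\gamma/(2\gamma)}\norm{f}.
\end{equation}

The duration of a run started at $(x,v)$ has the probability density and the mean
\[
p_{x,v}(s)=\Lambda(x+sv,v)\,e^{-\int_0^s\Lambda(x+rv,v)\dd r},\qquad
T(x,v)=\int_0^\infty e^{-\int_0^s\Lambda(x+rv,v)\dd r}\dd s .
\]
They satisfy $p_{x,v}(s)\le2e^{-2\kappa s}$ and $T\le1/(2\kappa)$. The next lemma says that, far from the origin, the mean displacement during a run points inwards.

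\begin{lem}\label{lem:drift}
The quantity $D_U(x)=\int T(x,v)\frac{x\cdot v}{|x|}\M_U(v)\dd v$ is bounded uniformly in $x\neq0$ and $U\ge1$. It tends to a negative limit as $|x|$ and $U$ both tend to infinity.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:drift}]
The integrand is dominated by $C|v|\M(v)$. By rotation invariance we may take $x=|x|e_1$. For fixed $r$ and $v$, we have $(x+rv)\cdot v/\wangle{x+rv}\to v_1$ as $|x|\to\infty$. The monotone function $\psi$ is continuous at $v_1$ for almost every $v$, and then $T(x,v)\to1/(1+\chi\psi(v_1))$. Dominated convergence and the symmetry $v\mapsto-v$ give
\[
D_U(x)\longrightarrow\int\frac{v_1}{1+\chi\psi(v_1)}\,\M(v)\dd v=-\chi\int\frac{v_1\psi(v_1)}{1-\chi^2\psi(v_1)^2}\,\M(v)\dd v<0 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lyap}
There are constants $c\in(0,1]$ and $K>0$ such that, for every large enough $U$, some function $V\ge0$ satisfies on $\Omega_U$
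\begin{gather}
\cL_U^*V\le K-c\,\theta V-c\,(|x|+|v|),\label{eq:lyap}\\
e^{\theta|x|}\lesssim1+V\lesssim U^2e^{\theta|x|}.\label{eq:size}
\end{gather}
If $g_0\in\sfL^1$ is supported in a bounded subset of $\Omega_U$, then $g=S_U(t)g_0$ satisfies
\begin{equation}\label{eq:moment}
\frac{\mathrm d}{\mathrm dt}\iint|g|\,V\le\iint|g|\,\cL_U^*V .
\end{equation}
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{prop:lyap}]
We take $V=W+|v|$, where
\[
W(x,v)=\int_0^\infty\phi(x+sv)\,p_{x,v}(s)\dd s,\qquad \phi(x)=\frac{\cosh(\theta|x|)-1}{\theta^2}.
\]
The function $\phi$ is smooth and convex, and its Hessian has norm $\cosh(\theta|x|)$. Its gradient points along $x$ and has length $\sigma(x)=\theta^{-1}\sinh(\theta|x|)$. We shall use
\[
|x|\le\sigma,\qquad\theta\phi\le\sigma,\qquad\cosh(\theta|x|)\le1+\theta\sigma .
\]

$\#$\textit{Step 1: the size of $V$.} Since $\theta|v|\le\kappa$, the Hessian of $\phi$ is bounded by $e^{\kappa s}(1+\theta\sigma(x))$ on the segment $[x,x+sv]$. We expand $\phi(x+sv)$ to second order and integrate against $p_{x,v}(s)\le2e^{-2\kappa s}$. This gives
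\begin{equation}\label{eq:taylor}
W\le\phi+T\,v\cdot\nabla\phi+C|v|^2(1+\theta\sigma).
\end{equation}
Multiplying by $\theta$ and using $\theta|v|\le\kappa$ again, we find
\begin{equation}\label{eq:thetaV}
\theta V+|x|+|v|\lesssim\sigma+|v| .
\end{equation}
This implies the upper bound in \eqref{eq:size}. Jensen's inequality gives $W\ge\phi(x+Tv)$, and $\theta T|v|\le\frac12$. Hence $1+V\ge\cosh(\theta|x+Tv|)\ge\frac12e^{\theta|x|-1/2}$, which is the lower bound.

$\#$\textit{Step 2: the drift.} Along a line we have
\[
W(x+tv,v)=\int_t^\infty\phi(x+sv)\,\Lambda(x+sv,v)\,e^{-\int_t^s\Lambda(x+rv,v)\dd r}\dd s .
\]
This is a locally Lipschitz function of $t$, and differentiating it gives $v\cdot\nabla_xW=\Lambda(W-\phi)$. Therefore
\[
\cL_U^*W=\Lambda\Big(\int W(x,v')\M_U(v')\dd v'-\phi(x)\Big).
\]
By \eqref{eq:taylor}, the bracket is at most $C+(D_U(x)+C\theta)\,\sigma(x)$. By Lemma \ref{lem:drift}, there are $c_0,R_0>0$ such that $D_U(x)+C\theta\le-c_0$ for $|x|\ge R_0$ and all large $U$. For $|x|\le R_0$, both $D_U$ and $\sigma\le\sinh R_0$ are bounded independently of $U$. It follows that $\cL_U^*W\le C-2\kappa c_0\sigma$ on $\Omega_U$. Since $\cL_U^*|v|\le C-2\kappa|v|$, inequality \eqref{eq:lyap} follows from \eqref{eq:thetaV}.

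$\#$\textit{Step 3: the integrated form.} On bounded time intervals, $g$ stays supported in a bounded subset of $\Omega_U$. Along almost every line $t\mapsto(x+tv,v)$ it is absolutely continuous, with $(\partial_t+v\cdot\nabla_x)|g|\le\cA_U|g|-\Lambda|g|$. Multiplying by $V$ and integrating, we see that $\iint|g|V$ is locally absolutely continuous and satisfies \eqref{eq:moment}.
\end{proof}

\section{Existence and convergence via truncation}\label{sec:conv}

All the decay rates will be read off from the following estimate.

\begin{prop}\label{prop:key}
There is $\eps\in(0,1)$ such that, for every large enough $U$, every $t\ge0$ and every $g\in\sfL^1$ of mass zero,
\begin{equation}\label{eq:key}
\norm{S(t)g}\lesssim\Big(U^2e^{-\eps t/U}+t\,e^{-U^\gamma/(2\gamma)}\Big)\norm{g}+\iint_{\{|x|>\eps t\}\cup\{|v|>U\}}|g| .
\end{equation}
\end{prop}

From now on, $\mu$ is a fixed probability density of class $C^1$ supported in $\{|x|+|v|\le1\}$.

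\subsection{Exponential decay for the truncated equation}

\begin{lem}[Minorisation]\label{lem:doeblin}
For every $R>0$ there is $\eta>0$ such that, for all $U\ge3(1+R)$ and all $g\in\sfL^1$ of mass zero,
\begin{equation}\label{eq:doeblin}
\norm{S_U(1)g}\le(1-\eta)\norm{g}+\frac{2\eta}{R}\iint(|x|+|v|)\,|g| .
\end{equation}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:doeblin}]
Let $f\ge0$. We iterate \eqref{eq:duhamel} and keep only the term with two tumbles, at times $r<s$. By \eqref{eq:AB}, and after using the position of the second tumble as a variable in place of the intermediate velocity,
\[
S_U(1)f(x,v)\ge\frac{4\kappa^2}{e^2}\,\M_U(v)\int_0^{1/3}\!\!\int_{2/3}^1\iint\M_U\Big(\frac{x-(1-s)v-x_0-rv_0}{s-r}\Big)\frac{f(x_0,v_0)}{(s-r)^d}\dd x_0\dd v_0\dd s\dd r .
\]
If $|x|+|v|\le1$ and $|x_0|+|v_0|\le R$, both arguments of $\M_U$ lie in the ball of radius $3(1+R)$. On that ball $\M_U\ge\M$ is bounded below. Hence there is $\eta>0$, independent of $U$, such that
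\[
S_U(1)f\ge\eta\,\mu\iint_{|x|+|v|\le R}f .
\]
The positive and negative parts $g_\pm$ of $g$ both have mass $\norm{g}/2$. By Markov's inequality, each has mass at least $M=\frac12\norm{g}-\frac1R\iint(|x|+|v|)|g|$ in $\{|x|+|v|\le R\}$. The two functions $S_U(1)g_\pm-\eta M\mu$ are thus nonnegative, and their difference is $S_U(1)g$. Adding their masses gives $\norm{S_U(1)g}\le\norm{g}-2\eta M$, which is \eqref{eq:doeblin}.
\end{proof}

\begin{lem}\label{lem:gap}
Let $U$ be large enough. If $g_0\in\sfL^1$ has mass zero and is supported in a bounded subset of $\Omega_U$, then
\[
\norm{S_U(t)g_0}\lesssim U^2e^{-c\theta t}\iint e^{\theta|x|}\,|g_0|,\qquad t\geq 0 .
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:gap}]
Let $n(t)$, $y(t)$ and $w(t)$ be the integrals of $|S_U(t)g_0|$ against $1$, $V$ and $|x|+|v|$ respectively. Proposition \ref{prop:lyap} and Lemma \ref{lem:doeblin}, with $R=4K/c$, give
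\[
y'\le Kn-c\theta y-cw,\qquad n(t+1)-n(t)\le-\eta\,n(t)+\frac{\eta c}{2K}\,w(t).
\]
Set $H(t)=\int_t^{t+1}n(s)\dd s+\frac{\eta}{2K}\,y(t)$. The terms in $w$ cancel in its derivative, and
\[
H'\le-\frac\eta2\,n-c\theta\,\frac{\eta}{2K}\,y\le-c\theta H .
\]
In the last step we used that $n$ is nonincreasing and that $c\theta\le\eta/2$ for large $U$. Hence $n(t+1)\le H(t)\le e^{-c\theta t}H(0)$, and $H(0)\lesssim n(0)+y(0)$ is bounded by means of \eqref{eq:size}. For times less than $1$, the claim follows from $n(t)\le n(0)$.
\end{proof}

\subsection{Removing the truncation}

\begin{proof}[\bf Proof of Proposition \ref{prop:key}]
Let $\eps=c\kappa/2$ and $E=\{|x|\le\eps t,\ |v|\le U\}$. Put $g_0=g\mathbf 1_E+\mu\iint_{E^c}g$. This function has mass zero, is supported in $\{|x|\le1+\eps t,\ |v|\le U\}$, and satisfies
\[
\norm{g_0}\le\norm{g},\qquad\norm{g-g_0}\le2\iint_{E^c}|g| .
\]
Since $\eps\le c/2$ and $c\theta/2=\eps/U$, Lemma \ref{lem:gap} gives $\norm{S_U(t)g_0}\lesssim U^2e^{-\eps t/U}\norm{g}$. We conclude with \eqref{eq:compare} and
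\[
\norm{S(t)g}\le\norm{S_U(t)g_0}+\norm{S(t)g_0-S_U(t)g_0}+\norm{g-g_0}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:rates}
Let $g\in\sfL^1$ have mass zero. Then $S(t)g\to0$ in $\sfL^1$. Moreover, $\norm{S(t)g}\lesssim e^{-\lambda t^a}\norm{g}_{\sfL^1(m)}$ for $m$ and $\lambda$ as in Theorem \ref{thm:main}(ii), and $\norm{S(t)g}\lesssim\wangle{t}^{-k}\norm{g}_{\sfL^1(m)}$ for $m$ as in Theorem \ref{thm:main}(iii).
\end{cor}

\begin{proof}[\bf Proof of Corollary \ref{cor:rates}]
As $S$ is a contraction and $m\ge1$, only large times matter.

Take first $U=t^{1-\alpha}$, so that $t/U=U^\gamma=t^\alpha$. The bracket in \eqref{eq:key} is $\lesssim e^{-\lambda_0t^\alpha}$ with $\lambda_0=\min\{\eps/2,1/(4\gamma)\}$. The integral tends to zero by dominated convergence, which proves the first claim. On its domain, the weight of (ii) is at least $\min\{e^{\nu\eps t^a},e^{bt^\alpha}\}\ge e^{\lambda t^a}$, which proves the second.

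Take now $U=t^{1/2}$. The bracket decays faster than any power of $t$, and the weight of (iii) is at least $(\eps t)^k$ on the domain of the integral. This proves the third claim.
\end{proof}

\begin{cor}\label{cor:G}
There is a unique normalised stationary state $G\in\sfL^1$. It is nonnegative and invariant by rotations, and for some $\lambda_1>0$,
\begin{equation}\label{eq:mu}
\norm{S(t)\mu-G}\lesssim e^{-\lambda_1t^\alpha}.
\end{equation}
\end{cor}

\begin{proof}[\bf Proof of Corollary \ref{cor:G}]
The density $\mu$ lies in the domain of $\cL$. The function $\cL\mu$ has mass zero, and $|\cL\mu|\lesssim\M(v)\mathbf 1_{|x|\le1}$. Corollary \ref{cor:rates}, with $a=\alpha$, $\nu=1$ and $b=1/(2\gamma)$, gives
\[
\norm{\partial_tS(t)\mu}=\norm{S(t)\cL\mu}\lesssim e^{-\lambda t^\alpha}.
\]
So $S(t)\mu$ converges in $\sfL^1$ to a probability density $G$, and \eqref{eq:mu} holds with $\lambda_1=\lambda/2$. The limit is stationary, since $S(s)G=\lim_{t\to\infty}S(s+t)\mu=G$. The difference $g$ of two normalised stationary states satisfies $g=S(t)g\to0$, which gives uniqueness. The equation is invariant under $(x,v)\mapsto(Ox,Ov)$ for every rotation $O$, so by uniqueness $G$ is too.
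\end{proof}

\section{Representation formula and two-sided bounds for the density}\label{sec:tails}

It remains to estimate $\rho_G$. We apply \eqref{eq:duhamel} to $G$ and let $t\to\infty$, which gives the representation formula $G=\int_0^\infty S_\cB(s)\cA G\dd s$. By \eqref{eq:AB},
\begin{equation}\label{eq:rep}
2\kappa\,\M(v)\int_0^\infty e^{-2s}\rho_G(x-sv)\dd s\le G(x,v)\le2\M(v)\int_0^\infty e^{-2\kappa s}\rho_G(x-sv)\dd s .
\end{equation}

\subsection{The lower bound}

\begin{lem}\label{lem:lower}
We have $\rho_G(x)\gtrsim e^{-\underline\nu\wx^\alpha}$ for every large enough $\underline\nu$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:lower}]
Fix $r$ with $\int_{|y|\le r}\rho_G\ge\frac12$, and let $L=\wx^\alpha\ge1$. We integrate \eqref{eq:rep} in $v$, set $y=x-sv$, and keep only $s\in[L,2L]$ and $|y|\le r$. In this range $|v|^\gamma\le((1+r)\wx/L)^\gamma=(1+r)^\gamma L$. Hence
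\[
\rho_G(x)\ge2\kappa\int_L^{2L}\frac{e^{-2s}}{s^d}\int_{|y|\le r}\M\Big(\frac{x-y}{s}\Big)\rho_G(y)\dd y\dd s\gtrsim L^{1-d}e^{-4L-(1+r)^\gamma L/\gamma}.\qedhere
\]
\end{proof}

\subsection{The upper bound}

\begin{lem}\label{lem:upper}
We have $\rho_G(x)\lesssim e^{-\overline\nu\wx^\alpha}$ for some $\overline\nu>0$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:upper}]
$\#$\textit{Step 1: an integral bound.} Proposition \ref{prop:lyap} gives $\frac{\mathrm d}{\mathrm dt}\iint V\,S_U(t)\mu\le K$. By \eqref{eq:size}, it follows that $\iint e^{\theta|x|}S_U(t)\mu\lesssim U^2+t$. For large $t$ take $U=t^{1-\alpha}$, so that $\theta t=\kappa t^\alpha$. Then \eqref{eq:mu}, \eqref{eq:compare} and Markov's inequality yield
\begin{align*}
\int_{|x|>t}\rho_G&\le\norm{G-S(t)\mu}+\norm{S(t)\mu-S_U(t)\mu}+\iint_{|x|>t}S_U(t)\mu\\
&\lesssim e^{-\lambda_1t^\alpha}+t\,e^{-t^\alpha/(2\gamma)}+t^2e^{-\kappa t^\alpha}.
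\end{align*}
Fix $0<\overline\nu<\min\{\lambda_1,1/(2\gamma),\kappa\}$. Then $u(x)=e^{\overline\nu|x|^\alpha}\rho_G(x)$ belongs to $\sfL^1(\R^d)$.

$\#$\textit{Step 2: a pointwise bound.} Since $\alpha/(1-\alpha)=\gamma$, subadditivity and Young's inequality give
\[
|x|^\alpha\le|x-sv|^\alpha+(s|v|)^\alpha\le|x-sv|^\alpha+s+|v|^\gamma .
\]
The upper bound in \eqref{eq:rep} therefore implies
\[
u(x)\le\int_0^\infty\!\!\int e^{-\kappa s}h(v)\,u(x-sv)\dd v\dd s,\qquad h=2\M e^{\overline\nu|v|^\gamma}\in\sfL^1\cap\sfL^\infty(\R^d).
\]
We split the integral at $s_0=1/(2\int h)$. The part $s<s_0$ is at most $j*u$, where $j(y)=\int_0^{s_0}s^{-d}h(y/s)\dd s$ is nonnegative with integral $\frac12$. The part $s>s_0$ is at most the constant $M=\kappa^{-1}s_0^{-d}\sup h\int u$. Thus $u\le j*u+M$, and by iteration
\[
u\le j^{*n}*u+2M\qquad\text{for all }n\ge1 .
\]
The first term has integral $2^{-n}\int u\to0$, so $u\le2M$ almost everywhere. Since $\wx^\alpha\le1+|x|^\alpha$, the lemma follows.
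\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Part (i) is Corollary \ref{cor:G} together with Lemmas \ref{lem:lower} and \ref{lem:upper}. Parts (ii) and (iii) are Corollary \ref{cor:rates} applied to $g=f_0-G$. Integrating \eqref{eq:rep} in $x$ gives $\int G\dd x\le\M/\kappa$. With Lemma \ref{lem:upper}, this shows that $G\in\sfL^1(m)$ in the stated range.
\end{proof}

\appendix
\section{On the constant in the stretched exponential rate}\label{app}

This appendix is not used in the proof of Theorem \ref{thm:main}. The obstruction to a large $\lambda$ is that a population which starts at distance $r$ needs a time of order $r$ to come back.

\begin{proof}[\bf Proof of Proposition \ref{prop:sharp}]
Let $A=2+2\kappa^{-1}\int|v|\M$. Given $t\ge1$, take $f_0(x,v)=\mu(x-x_0,v)$ with $|x_0|=At+1$, and put $f(s)=S(s)f_0$. Integrating \eqref{eq:duhamel} in $x$ and using \eqref{eq:AB}, we get $\int f(s)\dd x\le\int f_0\dd x+\M/\kappa$. Hence $\iint|v|f(s)\le A/2$ for all $s\geq0$.

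The function $\zeta(x)=\min\{1,|x|/(At)\}$ equals $1$ on the support of $f_0$ and has Lipschitz constant $1/(At)$. Since tumbles do not change the position,
\[
\iint\zeta f(t)=1+\int_0^t\iint(v\cdot\nabla\zeta)\,f(s)\dd s\ge\frac12 .
\]
On the other hand, $\iint\zeta G\to0$ as $t\to\infty$. So $\norm{S(t)f_0-G}\ge\frac14$ for large $t$.

Finally $G\in\sfL^1(m)$, and $\wx\le At+3$ and $|v|\le1$ on the support of $f_0$. Therefore $\norm{f_0-G}_{\sfL^1(m)}\lesssim e^{\nu(At)^a}$. Letting $t\to\infty$ in \eqref{eq:exp} gives $\lambda\le\nu A^a\le A\nu$.
\end{proof}

The same data show that the exponent $k$ in \eqref{eq:poly} cannot be improved.

\end{document}
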